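\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\F}{\mathbb F_2}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\un}{\mathrm{untw}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\begin{center}
{\bf Universality of Twisted Fiber Bundle Codes over Group Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

We show that the twisted fiber bundle construction over \(R=\F[G]\) realizes every CSS code with constant overhead, even when all twists are invertible. Liu proved that invertible twists preserve the length \(n\) and dimension \(k\) of the untwisted lifted product code, and conjectured that they also preserve the distance \(d\). From any \([[N,K,D]]\) CSS code with \(D\ge2\) we construct an untwisted \([[3N-K,K,2]]\) code and invertible twists that raise its distance to at least \(D\). The construction preserves sparsity. Hence sparse invertible twists turn distance-two product codes into asymptotically good quantum LDPC codes, and the conjecture fails by a factor \(\Theta(n)\), the largest possible order. The result extends to every finite group and to a large class of fixed bases, and over \(\F\) this class cannot be enlarged. Sparse invertible twists can also reduce the distance of a surface code to at most three. For singular twists we give an exact formula for \(k\), multiply the rate by any prescribed integer at fixed \(n\) and fixed \(d=\Theta(\sqrt n)\), and reach parameters that no invertibly twisted code over the same algebra can have.

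\section{Introduction}

Most quantum low-density parity-check (LDPC) codes with provably large distance come from products of chain complexes. The hypergraph product \cite{TZ} has constant rate and distance \(\Theta(\sqrt n)\). Fiber bundle codes \cite{HHO}, lifted products \cite{PK21} and balanced products \cite{BE} improve this distance polynomially, and asymptotically good families are now known \cite{PK22,LZ,DHLV}. In these constructions the gain comes from permutation actions of groups whose order grows with the blocklength.

Liu \cite{Liu} recently proposed another way to modify a product. Let \(R=\F[G]\), and let the base \(B:B_1\xrightarrow{\partial^B}B_0\) and the fiber \(F:F_1\xrightarrow{\partial^F}F_0\) be complexes of free \(R\)-modules. The \(j\)-th generator of \(B_1\) carries a twist \((\varphi_{1,j},\varphi_{0,j})\), which may be any pair of matrices over \(R\) obeying the flatness condition \(\varphi_{0,j}\partial^F=\partial^F\varphi_{1,j}\). Identity twists give the lifted product. The main theorem of \cite{Liu} states that invertible twists give a complex isomorphic to the untwisted one, so that \(n\) and \(k\) are unchanged. Equality of the distances is proved there for permutation twists and conjectured for all invertible twists. Singular twists are shown, by examples of length \(48\) and distance \(2\), to be able to increase \(k\).

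This leaves open how much twisting can do. Since an invertible twist can be removed by a change of basis, one might expect it to do very little. We show that it can reproduce any CSS code. This already happens for the trivial group and the base \(\partial^B=[\,1\ \ 1\,]\), whose untwisted codes all have distance at most \(2\). The reason is that a sparse invertible matrix may have a dense inverse, and the change of basis that removes the twist then distorts weights without bound.

We obtain three groups of results. First, we prove a universality theorem (Theorem 1). For every finite group and every fixed base satisfying a mild condition, it yields asymptotically good LDPC codes with invertible twists whose untwisted versions have bounded distance. Over \(\F\) the condition is also necessary. Second, we show that sparse invertible twists can destroy distance (Theorem 2). Over \(\F\), the ratio \(d_\tw/d_\un\) therefore attains both of its extreme orders, \(n\) and \(n^{-1/2}\). Third, we treat singular twists. We replace the sufficient condition for chain isomorphism in \cite{Liu} by a necessary and sufficient one (Theorem 3), extend the rate gain of \cite{Liu} to LDPC families with growing distance, and separate singular from invertible twists by their parameters (Theorem 4).

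We know of no earlier answer to the conjecture. The closest techniques are the mapping cones used for weight reduction by Hastings \cite{Has}, for logical measurement by Ide et al.\ \cite{IGND}, and for general code embeddings by Yuan \cite{Yuan}. The comparison of distances through sparse chain maps appears in \cite{HHO}. Our contribution is an embedding whose output has a prescribed base and invertible twists, and is therefore chain-isomorphic to a product code. Our good families take the codes of \cite{PK22} as input. They do not give an independent proof that good quantum LDPC codes exist.

Section~\ref{prel} fixes notation and lists the results we quote. Section~\ref{construction} builds the fiber and the twists. Sections~\ref{invertible} and~\ref{singular} deal with invertible and singular twists, respectively. Section~\ref{example} gives small examples that can be checked by hand, and Section~\ref{conclusion} closes with open problems. The longer proofs are in Appendices A--D.

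\section{Preliminaries}\label{prel}

{\bf CSS codes}: A binary complex \(C_2\xrightarrow{\partial_2}C_1\xrightarrow{\partial_1}C_0\) with chosen bases defines a CSS code with \(H_X=\partial_1\) and \(H_Z=\partial_2^\top\). It has \(n=\dim C_1\) and \(k=n-\rk\partial_1-\rk\partial_2\). Dimensions, ranks, transposes and weights are taken over \(\F\) throughout.

Elements of \(\ker\partial_1\), \(\im\partial_2\) and \(\ker\partial_2^\top\) are called {\it cycles}, {\it boundaries} and {\it cocycles}. A cycle is {\it nontrivial} if it is not a boundary. A cocycle is {\it nontrivial} if it is not in \(\im\partial_1^\top\), that is, if it has inner product \(1\) with some cycle. For \(k\ge1\), let \(d_X\) and \(d_Z\) be the least weights of a nontrivial cycle and of a nontrivial cocycle, and put \(d=\min(d_X,d_Z)\).

A binary matrix is {\it \(w\)-limited} if all its rows and columns have weight at most \(w\). A family of codes is {\it LDPC} if its check matrices are \(w\)-limited for a fixed \(w\). It is {\it asymptotically good} if \(k\) and \(d\) are \(\Theta(n)\).

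{\bf Twisted fiber bundle codes}: We recall the construction of \cite{Liu}. Let \(\ell=|G|\) and identify \(R\) with \(\F^\ell\) through the basis \(G\). Let \(\partial^B=(b_{ij})\) be an \(m'\times m\) matrix over \(R\), and let \(\partial^F\) be a \(q\times p\) matrix over \(R\). The matrix \(\partial^F\) and the twists \(\varphi_{l,j}\) (\(l=0,1\) and \(1\le j\le m\)) act from the left on the column spaces \(F_1=R^p\) and \(F_0=R^q\). The base coefficients act from the right. Twists are always assumed to be flat. Define
\[
\beta_l:F_l^{\,m}\to F_l^{\,m'},\qquad (\beta_lx)_i=\sum_{j=1}^m(\varphi_{l,j}x_j)\,b_{ij}.
\]
The twisted complex has \(C_2=F_1^{\,m}\), \(C_1=F_0^{\,m}\oplus F_1^{\,m'}\), \(C_0=F_0^{\,m'}\) and
\begin{equation}\label{eq:complex}
\partial_2x=(\partial^Fx,\ \beta_1x),\qquad \partial_1(y,u)=\beta_0y+\partial^Fu,
\end{equation}
where \(\partial^F\) is applied to each component. Flatness gives \(\partial_1\partial_2=0\), and the length is \(n=\ell(mq+m'p)\). The {\it untwisted} code has the same \(B\) and \(F\) and identity twists.

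The following consequence of \eqref{eq:complex} will be used repeatedly.

(\(*\)) Let \((y,u)\) be a cycle. If some \(y_j\notin\im\partial^F\), the cycle is nontrivial. Otherwise it differs by a boundary from a cycle \((0,u')\), and every \(u'_i\) lies in \(\ker\partial^F\).

{\bf Admissible bases}: Let \(\widehat B\) be the \(\ell m'\times\ell m\) binary matrix of the map \(R^m\to R^{m'}\), \(\gamma\mapsto(\sum_j\gamma_jb_{ij})_i\). Write \(k_B\) and \(d_B\) for the dimension and distance of the classical code \(\ker\widehat B\). A set \(J\subseteq\{1,\dots,m\}\) is {\it independent} if \(\widehat B\) is injective on the vectors of \(R^m\) supported in \(J\). We call \(B\) {\it admissible} if \(k_B\ge1\) and every one-element set is independent.

For example, \(B\) is admissible if \(m>m'\) and every column of \(\partial^B\) contains a unit of \(R\). For trivial \(G\), admissibility means exactly that \(k_B\ge1\) and \(\partial^B\) has no zero column.

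{\bf Quoted results}:

(R1) \cite{Liu} If all twists are invertible, then \((y,u)\mapsto((\varphi_{0,j}y_j)_j,u)\) is the middle map of a chain isomorphism from the twisted complex to the untwisted one.

(R2) \cite[Theorem 2]{PK22} For every \(\rho\in(0,1)\) there is an explicit family of binary LDPC CSS codes \([[N,K,D]]\) with \(K\ge\rho N\) and \(D=\Theta(N)\).

(R3) \cite{TZ} For trivial \(G\), the untwisted code has
\[
k=\dim\ker\partial^B\cdot\dim\ker(\partial^F)^\top+\dim\ker(\partial^B)^\top\cdot\dim\ker\partial^F .
\]
Its distance is at least the least distance of these four classical codes, where the zero code has distance \(\infty\).

\section{Construction of the fiber and the twists}\label{construction}

Fix an admissible base \(B\) and a partition
\[
\{1,\dots,m\}=J_0\sqcup J_1\sqcup\dots\sqcup J_c
\]
into independent sets. The partition into singletons is always available, and \(c\ge1\) because \(k_B\ge1\). Let \(Q\) be any \([[N,K,D]]\) CSS code with \(K\ge1\) and \(D=\min(D_X,D_Z)\ge2\).

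1. Splitting the Input Code

Delete redundant checks, so that the check matrices \(H_X^Q\) and \(H_Z^Q\) have \(r_X\) and \(r_Z\) linearly independent rows. This does not increase any row or column weight. Choose \(r_X\) linearly independent columns of \(H_X^Q\) and list the corresponding qubits first. Then
\begin{equation}\label{eq:split}
H_X^Q=\begin{bmatrix}M&E\end{bmatrix},\qquad
(H_Z^Q)^\top=\begin{bmatrix}P\\A\end{bmatrix},\qquad MP=EA,
\end{equation}
with \(M\) square and invertible. This is the first step toward the standard form of a stabilizer code \cite{NC}. We do not perform the row reduction, since it would destroy sparsity.

Put \(S=\F^{r_X}\), \(T=\F^{N-r_X}\), \(Z=\F^{r_Z}\) and \(W=T/\im A\). Vectors on the qubits of \(Q\) are written \((\sigma,t)\in S\oplus T\).

{\bf Lemma}

(a) \(A\) is injective and \(\dim W=K\).

(b) Every \(t\in T\) extends to exactly one cycle \((\sigma,t)\) of \(Q\). This cycle is a boundary if and only if \(t\in\im A\).

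(c) Every nonzero \(\eta\in\ker A^\top\) has weight at least \(D_Z\).

{\bf Proof}\quad The cycle equation \(M\sigma=Et\) has the unique solution \(\sigma=M^{-1}Et\). If \(t=Az\), then \(\sigma=Pz\) by \eqref{eq:split}, and the boundaries are exactly the vectors \((Pz,Az)\). This proves (b). In particular \(Az=0\) implies \((H_Z^Q)^\top z=0\), hence \(z=0\). So \(\dim W=N-r_X-r_Z=K\), which is (a). For (c), the vector \((0,\eta)\) is a cocycle of \(Q\), and by (b) it has inner product \(1\) with some cycle.\eop

2. The Fiber Complex

Define
\begin{equation}\label{eq:fiber}
\partial^F:Z\oplus S^c\to T\oplus S^c,\qquad \partial^F(z,v)=(Az,\ Mv),
\end{equation}
where \(M\) acts on each of the \(c\) copies of \(S\). This map is injective, with image \(\im A\oplus S^c\). Its matrix has \(q=N+(c-1)r_X\) rows and \(p=q-K\) columns.

3. The Twists

For \(1\le a\le c\), let \(\varepsilon_a:S\to S^c\) be the inclusion of the \(a\)-th summand, and let \(\varepsilon_0=0\). For \(j\in J_a\) set
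\begin{equation}\label{eq:twists}
\varphi_{1,j}(z,v)=(z,\ Mv+\varepsilon_aPz),\qquad
\varphi_{0,j}(t,s)=(t,\ Ms+\varepsilon_aEt).
\end{equation}
Both maps are block triangular with invertible diagonal blocks, so they are invertible. They are flat, since \eqref{eq:split} gives
\[
\varphi_{0,j}\partial^F(z,v)=(Az,\ M^2v+\varepsilon_aEAz)=(Az,\ M^2v+\varepsilon_aMPz)=\partial^F\varphi_{1,j}(z,v).
\]

4. The Resulting Code

Regard the binary matrices \eqref{eq:fiber} and \eqref{eq:twists} as matrices over \(R\supseteq\F\), and substitute them in \eqref{eq:complex}. We denote the resulting twisted fiber bundle code by \(\mathcal T(B,Q)\).

Remark. By \eqref{eq:split}, \(Q\) is the mapping cone of the chain map \((P,E)\) from \(Z\xrightarrow{A}T\) to \(S\xrightarrow{M}S\). We store this chain map in the off-diagonal block of a twist. The essential choice is the diagonal block \(M\) in \eqref{eq:twists}. It makes the twist invertible, and because it equals the fiber differential on \(S^c\), its contribution to \(\partial_1\) can be absorbed by a sparse change of variables. With the identity in its place, each twist would be its own inverse, and sparse twists could then change the distance only by a bounded factor (see the last remark of Section~\ref{invertible}).

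\section{Distance of Codes with Invertible Twists}\label{invertible}

{\bf Theorem 1} (Universality of invertible twists).

Let \(G\) be a finite group, let \(B\) be an admissible base over \(\F[G]\), and let \(Q\) be an \([[N,K,D]]\) CSS code with \(K\ge1\), \(D\ge2\) and \(w\)-limited check matrices. Then \(\mathcal T(B,Q)\) has the following properties.

(i) All twists are invertible. The twists and \(\partial^F\) are \(2w\)-limited.

(ii) The twisted and untwisted codes both have
\[
n=\ell\bigl((m+m')q-m'K\bigr),\qquad k=k_BK,\qquad\text{where } q=N+(c-1)r_X\le cN.
\]

(iii) The twisted code has \(d_X\ge D_X\) and \(d_Z\ge D_Z\). In particular \(d_\tw\ge D\).

(iv) The untwisted code has \(d_\un\le d_B\le\ell m\), whatever \(Q\) is.

The proof is in Appendix A. For the smallest admissible base the statement can be sharpened.

{\bf Corollary 1} (every CSS code is a twist of a distance-two code).
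Let \(G\) be trivial and \(\partial^B=[\,1\ \ 1\,]\). Then \(\mathcal T(B,Q)\) is a \([[3N-K,K,d_\tw]]\) code with \(d_\tw\ge D\), while the untwisted code is a \([[3N-K,K,2]]\) code. Moreover, a CNOT circuit of depth at most \(w+1\) transforms \(\mathcal T(B,Q)\) into \(Q\) together with \(2N-K\) qubits in the states \(|0\rangle\) or \(|+\rangle\).

{\bf Proof}\quad Take \(J_0=\{1\}\) and \(J_1=\{2\}\). Then \(c=1\), \(q=N\), \(k_B=1\) and \(d_B=2\), so Theorem 1 gives all the parameters except the bound \(d_\un\ge2\). By parts (a) and (c) of the Lemma, \(\partial^F\) has no zero column and no zero row. Hence the untwisted complex has no cycle or cocycle of weight one.

For the last claim write \(y_j=(t_j,s_j)\) and \(u=(z,v)\). Then
\[
\partial_1(y,u)=\bigl(t_1+t_2+Az,\ \ M(v+s_1+s_2)+Et_2\bigr).
\]
Replace \(t_1\) by \(t_1'=t_1+t_2+Az\) and \(v\) by \(\sigma=v+s_1+s_2\). The cycles are now given by \(t_1'=0\) and \(M\sigma+Et_2=0\). The boundary of \(((z_1,v_1),(z_2,v_2))\) has
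\[
t_1'=0,\qquad(\sigma,t_2)=(Pz_2,Az_2),\qquad(s_1,s_2,z)=(Mv_1,Mv_2,z_1+z_2),
\]
and the last triple takes all values for each fixed \(z_2\). Thus the qubits \((\sigma,t_2)\) carry \(Q\), and every other qubit has a weight-one stabilizer. The change of variables is a product of commuting CNOT gates, which form a bipartite graph of maximum degree at most \(w+1\). K\"onig's edge-coloring theorem arranges them in \(w+1\) layers.\eop

{\bf Corollary 2} (good codes over a fixed base).
For every finite group \(G\) and every admissible base \(B\) over \(\F[G]\), there is an asymptotically good LDPC family of twisted fiber bundle codes with base \(B\) and sparse invertible twists, whose untwisted versions have distance at most \(d_B\). For \(\partial^B=[\,1\ \ 1\,]\), the rate can be made to exceed any given number below \(1/2\).

{\bf Proof}\quad Apply Theorem 1 to the codes in (R2). As \(G\) and \(B\) are fixed, (i) shows that the family is LDPC, while (ii) and (iii) show that \(n\), \(k\) and \(d_\tw\) are \(\Theta(N)\). For \([\,1\ \ 1\,]\) the rate is \(K/(3N-K)\ge\rho/(3-\rho)\), which tends to \(1/2\) as \(\rho\to1\).\eop

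This disproves the conjecture of \cite{Liu} over every group algebra \(\F[G]\), even within LDPC families. Over \(\F\), Corollary 2 covers every base for which unbounded distance is possible.

{\bf Proposition} (necessity of admissibility).
Let \(G\) be trivial and suppose that \(B\) is not admissible. Then every code with base \(B\), any fiber, invertible twists and \(k\ge1\) has \(d\le m'\).

The proof is in Appendix B. The conjecture also fails in the opposite direction.

{\bf Theorem 2} (Collapse of the distance).

For every even \(L\ge4\), the \([[L^2+(L-1)^2,1,L]]\) surface code is an untwisted code over \(\F\) that admits invertible \(3\)-limited twists with \(d_\tw\le3\). Only two of the twists differ from the identity.

The twists are written out in Appendix C.

{\bf Remark} (both gaps are extremal).
Clearly \(d_\tw/d_\un\le n\), and Corollary 2 attains this order. Over \(\F\) one also has \(d_\un\le\sqrt n\). Indeed, if the first term in (R3) is nonzero, the usual product representatives give a nontrivial cycle of weight at most \(m\) and a nontrivial cocycle of weight at most \(q\). If the second term is nonzero, the same holds with \(p\) and \(m'\). Hence \(d_\tw/d_\un\ge n^{-1/2}\), and Theorem 2 attains this order.

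{\bf Remark} (what remains of the conjecture).
If every \(\varphi_{0,j}\) {\it and its inverse} are \(w\)-limited, then the map in (R1), its inverse and their transposes multiply weights by at most \(w\). Therefore \(d_\un/w\le d_\tw\le w\,d_\un\). The case \(w=1\) is the result on permutation twists in \cite{Liu}.

\section{Rate and distance with singular twists}\label{singular}

We now allow arbitrary flat twists. Let \(H_1(F)=\ker\partial^F\) and \(H_0(F)=F_0/\im\partial^F\), with dimensions \(\kappa_1\) and \(\kappa_0\). By flatness, \(\beta_l\) induces a map \(\bar\beta_l:H_l(F)^m\to H_l(F)^{m'}\). Let \(\tau_l\) be its rank, and let \(\tau_l^\un\) be the corresponding rank for identity twists. The first formula below is the standard dimension count for a mapping cone \cite[Section 1.5]{Wei}; see \cite{IGND} for its use in coding theory.

{\bf Theorem 3} (Dimension for arbitrary twists).

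For all flat twists, \(k_\tw=m\kappa_0+m'\kappa_1-\tau_0-\tau_1\) and \(\tau_l\le\tau_l^\un\). Hence
\[
k_\tw-k_\un=(\tau_0^\un-\tau_0)+(\tau_1^\un-\tau_1)\ge0 .
\]
The twisted and untwisted binary complexes are chain-isomorphic if and only if \(\tau_l=\tau_l^\un\) for \(l=0,1\). This holds whenever every twist, singular or not, acts invertibly on \(H_0(F)\) and \(H_1(F)\).

{\bf Proof}\quad Let \(r_F=\rk\partial^F\). From \eqref{eq:complex}, \(\ker\partial_2=\ker\bar\beta_1\) and \(\operatorname{coker}\partial_1\cong\operatorname{coker}\bar\beta_0\). Therefore
\[
\rk\partial_2=mr_F+\tau_1,\qquad\rk\partial_1=m'r_F+\tau_0 .
\]
The formula for \(k_\tw\) follows from \(\kappa_0=\ell q-r_F\) and \(\kappa_1=\ell p-r_F\). The map \(\bar\beta_l\) is the block diagonal map induced by the twists, followed by \(\bar\beta_l^\un\). So \(\tau_l\le\tau_l^\un\), with equality if the block diagonal map is invertible. Finally, two finite complexes of vector spaces with equal dimensions in each degree are isomorphic exactly when their differentials have equal ranks.\eop

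Thus twisting never lowers \(k\). A gain over one particular untwisted code does not by itself show that singular twists yield new parameters, since another base and fiber might do equally well. The next theorem compares against all bases and fibers at once.

{\bf Theorem 4} (Singular versus invertible twists). Let \(G\) be a group of order \(\ell\).

(a) For \(Q\) as in Theorem 1, take \(\partial^B=[\,1\,]\), the fiber \eqref{eq:fiber} with \(c=1\), and the singular twist
\[
\theta_1(z,v)=(0,Pz),\qquad\theta_0(t,s)=(0,Et).
\]
The twisted code has parameters \([[\ell(2N-K),\ell K,D]]\) and \(w\)-limited check matrices. The untwisted code has \(k=0\).

(b) Every code over \(\F[G]\) with invertible twists and \(k\ge1\), for any base and any fiber, satisfies
\begin{equation}\label{eq:bound}
d\le1+\frac{\ell\,(n-k)^2}{2n}.
\end{equation}

The proof is in Appendix D. By (a) and (R2), a single sparse singular twist can turn codes with no logical qubits into an asymptotically good LDPC family.

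{\bf Corollary 3} (singular twists give new parameters).
For every finite group \(G\), there is an asymptotically good family of codes over \(\F[G]\) with singular twists whose parameters are attained by no invertibly twisted code over \(\F[G]\). In particular they are attained by no lifted product of two 2-term complexes over \(\F[G]\).

{\bf Proof}\quad Let \(\mathsf h\) be the binary entropy function. For each small \(\delta>0\) there are arbitrarily long CSS codes with \(D\ge\delta N\) and \(N-K\le(2\mathsf h(\delta)+o(1))N\) \cite{CS}. Theorem 4(a) converts them into codes with \(n\ge\ell N\) and \(n-k=2\ell(N-K)\). For these codes \eqref{eq:bound} would give
\[
\delta N\le1+2\ell^2(N-K)^2/N\le\bigl(8\ell^2\mathsf h(\delta)^2+o(1)\bigr)N .
\]
Since \(\mathsf h(\delta)^2/\delta\to0\) as \(\delta\to0\), we can fix \(\delta\) so that this fails for all large \(N\).\eop

The family in Corollary 3 is not claimed to be LDPC. The input codes in its proof also violate \eqref{eq:bound} by a constant factor. So the length in Corollary 1 cannot in general be reduced to \((1+o(1))N\), by any choice of base, fiber and invertible twists.

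The next corollary is an asymptotic form of the passage from \([[48,6,2]]\) to \([[48,12,2]]\) in \cite{Liu}.

{\bf Corollary 4} (higher rate at the same length and distance).
For every integer \(\mu\ge2\) there is an LDPC family of untwisted \([[n,k,d]]\) codes over \(\F\), with \(k=\Theta(n)\) and \(d=\Theta(\sqrt n)\), which sparse singular twists turn into \([[n,\mu k,d]]\) codes.

{\bf Proof}\quad Take \(Q\) from (R2) and the fiber \eqref{eq:fiber} with \(c=1\). Good classical LDPC codes exist at all large lengths divisible by a fixed integer \cite{Gal}. So we may choose a sparse check matrix \(H\), with independent rows, of an \([N',K',D']\) code such that \(N'\le D\) and \(N',K',D'=\Theta(N)\). Let \(\partial^B=\operatorname{diag}(H,I_{(\mu-1)K'})\). Then \(n=\Theta(N^2)\).

The untwisted complex is the direct sum of the product of \(H\) with \(F\) and of \((\mu-1)K'\) complexes with \(k=0\). By (R3) and the Lemma, the first summand encodes \(K'K\) qubits and has distance \(d\ge\min(D',D)=D'\). A word of \(\ker H\) of weight \(D'\), tensored with a unit vector outside \(\im\partial^F\), is a nontrivial cycle by (\(*\)). Hence \(d=D'\).

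Now put the twist \(\theta\) on each of the last \((\mu-1)K'\) base generators. The first summand is unchanged. By Theorem 4(a), each of the others now encodes \(K\) qubits with distance \(D\ge D'\). The total dimension is \(\mu K'K\), and the distance is still \(D'\).\eop

\section{Small examples}\label{example}

Let \(\Delta_L:\F^L\to\F^{L-1}\) be the check matrix of the repetition code, \((\Delta_Lx)_i=x_i+x_{i+1}\), and let \(e_i\) denote the unit vectors. In Cases 1 and 2 we take
\[
\partial^B=[\,1\ \ 1\,],\quad\partial^F=\Delta_L^\top,\quad\varphi_{0,1}=I,\quad\varphi_{1,1}=\varphi_{1,2}=I,\quad\varphi_{0,2}=I+U,
\]
where \(L\ge3\), \(U\Delta_L^\top=0\) and \(U^2=0\). These conditions make the twists flat and invertible. The boundary maps are
\[
\partial_1=\begin{bmatrix}I&I+U&\Delta_L^\top\end{bmatrix},\qquad
\partial_2=\begin{bmatrix}\Delta_L^\top&0\\0&\Delta_L^\top\\I&I\end{bmatrix}.
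\]
Since \(\partial_1\) is onto and \(\partial_2\) is injective, \(n=\ell(3L-1)\) and \(k=\ell\). The binary rows of \(\partial_2\) are nonzero and distinct, so \(d_Z\ge3\). For \(U=0\), the cycle \((e_1,e_1,0)\) is nontrivial by (\(*\)) and \(\partial_1\) has no zero column, so \(d_\un=2\).

Case 1: Eleven qubits. Let \(G\) be trivial, let \(L=4\), and let \(U\) be the \(4\times4\) all-ones matrix. The columns in the three blocks of \(\partial_1\) have weights \(1\), \(3\) and \(2\), and they are distinct within each block. Hence \(d_X\ge3\). The cycle \((e_1,e_2,e_3)\) is nontrivial by (\(*\)). So one invertible twist changes \([[11,1,2]]\) into \([[11,1,3]]\).

Case 2: Any nontrivial group. Let \(L=3\), choose \(g\ne1\) in \(G\), and put
\[
U=\begin{bmatrix}g&g&g\\g&g&g\\0&0&0\end{bmatrix}.
\]
The binary columns of \(I+U\) are the vectors \((e_i+(g,g,0)^\top)x\) with \(x\in G\). Each has weight \(3\). The sum of its three entries is \(x\), so the vector determines \(x\) and then \(i\). As in Case 1, all columns of \(\partial_1\) are nonzero and distinct, and \(d_X\ge3\). The cocycle \((e_1+e_2+e_3,0,0)\) has inner product \(1\) with the cycle \((e_1,(I+U)e_1,0)\), so \(d=3\). Over \(\F[D_3]\), the algebra used in \cite{Liu}, one invertible twist therefore changes \([[48,6,2]]\) into \([[48,6,3]]\).

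Case 3: The singular twists of \cite{Liu}. Here \(G=D_3=\langle r,s\mid r^3=s^2=(sr)^2=1\rangle\) and
\[
\partial^B=\begin{bmatrix}0&r+r^2\\1+r+r^2&0\end{bmatrix},\qquad\partial^F=\begin{bmatrix}1&r\\s&1\end{bmatrix}.
\]
As right modules, \(H_1(F)\cong(1+sr)R\) and \(H_0(F)\cong R/(1+sr)R\). Each has a basis of three vectors that \(r\) permutes cyclically. On each, \(1+r+r^2\) has rank \(1\) and \(r+r^2\) has rank \(2\). The twist \((\partial^F,\partial^F)\) acts as zero on both. Placing it on no generator, on the second, or on both, with the other twists invertible, gives \(\tau_0=\tau_1=3\), \(1\) or \(0\). Theorem 3 yields \(k=6\), \(10\) or \(12\), the values found in \cite{Liu} by binary rank computations.

\section{Concluding Remarks}\label{conclusion}

Invertible twists fix \(n\) and \(k\), but they can change \(d\) by an unbounded factor in either direction. Over the base \([\,1\ \ 1\,]\) they already reproduce every LDPC CSS code, up to ancillas and a constant-depth circuit. Singular twists never lower \(k\), and they reach high-rate parameters that invertible twists over the same algebra cannot.

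Two problems remain open. For nontrivial \(G\) we have shown that admissibility is sufficient for good codes over a fixed base, but we have not determined the exact condition. Also, our twists are read off from an existing quantum code. A direct construction of sparse chain automorphisms that give linear distance over \([\,1\ \ 1\,]\) would be a new route to good quantum LDPC codes.

\section{Appendices}

\begin{center}
{\bf Appendix A} Proof of Theorem 1
\end{center}

Invertibility and flatness were checked in Section~\ref{construction}. The blocks \(M,E,P,A\) are submatrices of \(w\)-limited matrices, and every block row and block column of \eqref{eq:fiber} and \eqref{eq:twists} has at most two nonzero blocks. Binary expansion only tensors these matrices with \(I_\ell\). This proves (i). The value of \(n\) follows from \(p=q-K\).

{\it Reduction to the trivial group.} The fiber differential and the twists have entries in \(\F\), so they act separately on the coefficient of each group element. After a reordering of coordinates, the binary complex \eqref{eq:complex} is therefore the twisted complex over \(\F\) with base matrix \(\widehat B\), in which the column \((j,g)\) carries the \(j\)-th twist. By the definition of independence, the columns of \(\widehat B\) in each set \(J_a\times G\) are linearly independent. The numbers \(k_B\) and \(d_B\) are unchanged. So we may assume that \(G\) is trivial and \(b_{ij}\in\F\).

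{\it The cycle equations.} Write an element of \(C_1\) as \((y,u)\), with \(y_j=(t_j,s_j)\in T\oplus S^c\) and \(u_i=(z_i,v_i)\in Z\oplus S^c\). A superscript \((a)\) denotes the \(a\)-th component in \(S^c\). By \eqref{eq:complex}, \eqref{eq:fiber} and \eqref{eq:twists}, \((y,u)\) is a cycle if and only if, for all \(i\) and all \(1\le a\le c\),
\begin{align}
\sum_jb_{ij}t_j+Az_i&=0,\label{eq:c1}\\
\sum_{j\in J_a}b_{ij}Et_j+M\Bigl(v_i^{(a)}+\sum_jb_{ij}s_j^{(a)}\Bigr)&=0.\label{eq:c2}
\end{align}

{\it The dimension.} Let \([t]\) be the class of \(t\) in \(W\). By \eqref{eq:c1}, the map \(\Pi(y,u)=([t_j])_j\) sends cycles into
\[
\Bigl\{\omega\in W^m:\sum_jb_{ij}\omega_j=0\text{ for all }i\Bigr\}=\ker\partial^B\otimes W .
\]
Since \(\partial^F\) is injective with image \(\im A\oplus S^c\), statement (\(*\)) shows that
\begin{equation}\label{eq:crit}
\text{a cycle }(y,u)\text{ is a boundary}\iff\Pi(y,u)=0 .
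\end{equation}

For \(\gamma\in\ker\partial^B\), define a linear map \(\iota_\gamma:S\oplus T\to C_1\) by
\[
\iota_\gamma(\sigma,t)=(y,0),\qquad y_j=\gamma_j\,(t,\ \varepsilon_a\sigma)\quad\text{for }j\in J_a,\ 0\le a\le c.
\]
On this vector the left side of \eqref{eq:c1} is \((\sum_jb_{ij}\gamma_j)t=0\), and the left side of \eqref{eq:c2} is \((\sum_{j\in J_a}b_{ij}\gamma_j)(Et+M\sigma)\). So \(\iota_\gamma\) sends cycles of \(Q\) to cycles, and \(\Pi\iota_\gamma(\sigma,t)=\gamma\otimes[t]\). Part (b) of the Lemma and \eqref{eq:crit} now give two facts.

(A1) Each \(\iota_\gamma\) sends boundaries of \(Q\) to boundaries.

(A2) \(\Pi\) induces an isomorphism \(H_1(C_\bullet)\cong\ker\partial^B\otimes W\), and \(H_1(C_\bullet)\) is spanned by the images of the cycles of \(Q\) under the maps \(\iota_\gamma\).

Hence \(k_\tw=k_BK\). By (R1), \(k_\un\) has the same value. This proves (ii).

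{\it The bound on \(d_X\).} Let \((y,u)\) be a nontrivial cycle. Suppose that \([t_j]=0\) for all \(j\notin J_0\). Then \(\sum_{j\in J_0}b_{ij}[t_j]=0\) for all \(i\), and independence of \(J_0\) forces \(\Pi(y,u)=0\), contrary to \eqref{eq:crit}. So there are \(a\ge1\) and \(j_*\in J_a\) with \([t_{j_*}]\ne0\).

The columns indexed by \(J_a\) are linearly independent. Hence there is a row vector \(\lambda\in\F^{m'}\) such that \(\nu=\lambda\partial^B\) has \(\nu_{j_*}=1\) and \(\nu_j=0\) for all other \(j\in J_a\). Multiplying \eqref{eq:c2} by \(\lambda_i\) and summing over \(i\) gives
\[
Et_{j_*}+M\sigma=0,\qquad\text{where}\quad\sigma=\sum_i\lambda_iv_i^{(a)}+\sum_j\nu_js_j^{(a)} .
\]
Thus \((\sigma,t_{j_*})\) is a cycle of \(Q\), and it is nontrivial by part (b) of the Lemma. The vectors \(t_{j_*}\), \(v_i^{(a)}\) and \(s_j^{(a)}\) occupy disjoint sets of coordinates of \((y,u)\). Therefore
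\[
\wt(y,u)\ge\wt(t_{j_*})+\sum_i\wt(v_i^{(a)})+\sum_j\wt(s_j^{(a)})\ge\wt(\sigma,t_{j_*})\ge D_X .
\]

{\it The bound on \(d_Z\).} Let \(\xi\) be a nontrivial cocycle. By (A2), there are \(\gamma\in\ker\partial^B\) and a cycle \(x\) of \(Q\) with \(\langle\xi,\iota_\gamma x\rangle=1\). By (A1), \(\iota_\gamma^\top\xi\) is orthogonal to all boundaries of \(Q\). It has inner product \(1\) with \(x\), so it is a nontrivial cocycle of \(Q\). Each coordinate of \(\iota_\gamma(\sigma,t)\) is either zero or a single coordinate of \((\sigma,t)\). So every column of \(\iota_\gamma^\top\) has weight at most one, and
\[
\wt(\xi)\ge\wt(\iota_\gamma^\top\xi)\ge D_Z .
\]
This completes (iii).

{\it The untwisted code.} Since \(K\ge1\), some unit vector \(e\in F_0\) lies outside \(\im\partial^F\). Let \(\gamma\in\ker\partial^B\) have weight \(d_B\). Then \(((\gamma_je)_j,0)\) is an untwisted cycle of weight \(d_B\), and it is nontrivial by (\(*\)). This proves (iv).\eop

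\begin{center}
{\bf Appendix B} Proof of the Proposition
\end{center}

Invertible flat twists act invertibly on \(H_0(F)\) and \(H_1(F)\). Let \((y,u)\) be a nontrivial cycle. We follow the two cases of (\(*\)).

Suppose that some \(y_j\notin\im\partial^F\). The classes \(\omega_j\) of \(\varphi_{0,j}y_j\) in \(H_0(F)\) are not all zero, and \(\sum_jb_{ij}\omega_j=0\) for all \(i\). Hence \(k_B\ge1\). As \(B\) is not admissible, \(\partial^B\) has a zero column. Place a unit vector outside \(\im\partial^F\) in the component of \(F_0^{\,m}\) indexed by that column. This is a nontrivial cycle, so \(d=1\).

Otherwise we may take \(y=0\) and \(u\in\F^{m'}\otimes H_1(F)\). For \(x\in H_1(F)^m\) we have \(\partial_2x=(0,\beta_1x)\), and these vectors \(\beta_1x\) fill \(\im\partial^B\otimes H_1(F)\). So \(u\) lies outside this subspace. Hence there is a row vector \(\lambda\) with \(\lambda\partial^B=0\) and \(\sum_i\lambda_iu_i\ne0\). Choose a unit vector \(e\) with \(\langle e,\sum_i\lambda_iu_i\rangle=1\), and set \(\xi=(0,(\lambda_ie)_i)\). For every \(x\in C_2\),
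\[
\langle\xi,\partial_2x\rangle=\sum_j(\lambda\partial^B)_j\,\langle e,\varphi_{1,j}x_j\rangle=0,
\]
while \(\langle\xi,(0,u)\rangle=1\). Thus \(\xi\) is a nontrivial cocycle of weight at most \(m'\).\eop

\begin{center}
{\bf Appendix C} Proof of Theorem 2
\end{center}

Write \(L=2h\) and \(\Delta=\Delta_L\). Take \(\partial^B=\Delta\) and \(\partial^F=\Delta^\top\). The untwisted code is the surface code. By (R3) it has \(k=1\) and \(d\ge L\), and the cycle with all \(y_j=e_1\) and \(u=0\) shows that \(d=L\).

Define \(\psi_0\) on \(\F^L\) and \(\psi_1\) on \(\F^{L-1}\) by
\[
(\psi_0x)_i=\begin{cases}x_i+x_{i+1}+x_{L+1-i},&i<h,\\x_i,&i\ge h,\end{cases}\qquad
(\psi_1f)_i=\begin{cases}f_i+f_{i+1}+f_{L-i},&i<h,\\f_i,&i\ge h.\end{cases}
\]
Both matrices are upper unitriangular and \(3\)-limited.

We claim that \(\Delta\psi_0=\psi_1\Delta\). This is clear in the coordinates \(i\ge h\). The first formula for \(\psi_0\) is also valid at \(i=h\), because \(L+1-h=h+1\). So for \(i<h\) and \(f=\Delta x\),
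\[
(\Delta\psi_0x)_i=(x_i+x_{i+1})+(x_{i+1}+x_{i+2})+(x_{L-i}+x_{L+1-i})=f_i+f_{i+1}+f_{L-i},
\]
as claimed.

Let \(\psi_l'\) be the conjugate of \(\psi_l\) by the reversal of coordinates. Reversal commutes with \(\Delta\), so \(\Delta\psi_0'=\psi_1'\Delta\). Put \(\varphi_{l,1}=\psi_l^\top\) and \(\varphi_{l,2}=(\psi_l')^\top\), and let the other twists be identities. Transposing the two relations shows that these twists are flat.

Let \(\chi\) and \(\chi'\) be the indicator vectors of \(\{1,\dots,h\}\) and \(\{h+1,\dots,L\}\). From the definitions,
\[
\psi_0\chi=e_h,\qquad\psi_0'\chi'=e_{h+1},\qquad\Delta\chi=\Delta\chi'=e_h .
\]
Consequently \(\psi_1e_h=\Delta e_h\) and \(\psi_1'e_h=\Delta e_{h+1}\). Consider the vector of weight three
\[
\xi=\bigl((e_h,e_{h+1},0,\dots,0),\ (e_h,0,\dots,0)\bigr)\in F_0^{\,L}\oplus F_1^{\,L-1}.
\]
Since \((\beta_1x)_1=\varphi_{1,1}x_1+\varphi_{1,2}x_2\), every \(x\in C_2\) satisfies
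\[
\langle\xi,\partial_2x\rangle=\langle\Delta e_h+\psi_1e_h,\ x_1\rangle+\langle\Delta e_{h+1}+\psi_1'e_h,\ x_2\rangle=0 .
\]
So \(\xi\) is a cocycle. The vector with \(y_j=\varphi_{0,j}^{-1}e_1\) for all \(j\) and \(u=0\) is a cycle, and its inner product with \(\xi\) is
\[
\langle\psi_0^{-1}e_h+(\psi_0')^{-1}e_{h+1},\ e_1\rangle=\langle\chi+\chi',e_1\rangle=1 .
\]
Hence \(\xi\) is nontrivial and \(d_\tw\le3\).\eop

\begin{center}
{\bf Appendix D} Proof of Theorem 4
\end{center}

(a) All matrices have entries in \(\F\), so the code over \(\F[G]\) consists of \(\ell\) disjoint copies of the code over \(\F\). We may therefore take \(G\) trivial. Flatness of \(\theta\) is the identity \(EA=MP\), and \(n=q+p=2N-K\). With \(y=(t,s)\) and \(u=(z,v)\),
\[
\partial_1(y,u)=(Az,\ Et+Mv),\qquad\partial_2(z',v')=\bigl((Az',Mv'),\ (0,Pz')\bigr).
\]
This complex is the direct sum of three complexes. The first is \(Q\), on the qubits \((v,t)\). The second, on the qubits \(z\), has no nonzero cycle because \(A\) is injective. In the third, on the qubits \(s\), every vector is a boundary because \(M\) is invertible. Hence \(k=K\) and \(d=D\), and the check matrices are \(w\)-limited. For the identity twist, a cycle \((y,u)\) has \(y=\partial^Fu\) and so equals \(\partial_2u\). Thus \(k_\un=0\).

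(b) Let \(r_F=\rk\partial^F\) and \(r_B=\rk\widehat B\). We first show that
\begin{equation}\label{eq:singleton}
d\le r_F+1 .
\end{equation}
The kernel of a binary matrix of rank \(r_F\) is spanned by vectors of weight at most \(r_F+1\), as one sees from its reduced echelon form. Let \((y,u)\) be a nontrivial cycle, and follow the two cases of (\(*\)).

If some \(y_j\notin\im\partial^F\), then some \(\eta\in\ker(\partial^F)^\top\) of weight at most \(r_F+1\) has \(\langle\eta,y_j\rangle=1\). Placed in the \(j\)-th component of \(F_0^{\,m}\), it is a nontrivial cocycle. Otherwise we may take \(y=0\) and all \(u_i\in\ker\partial^F\). Then \((0,u)\) is a sum of cycles of weight at most \(r_F+1\), and one of them is nontrivial. This proves \eqref{eq:singleton}.

If \(r_B=0\), then \(\beta_0\) and \(\beta_1\) vanish. In the first case above, a unit vector outside \(\im\partial^F\) gives a nontrivial cycle. In the second, a unit vector in the support of \(u\) is a nontrivial cocycle. So \(d=1\) and \eqref{eq:bound} holds.

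Now let \(r_B\ge1\). The map \(\beta_0\) is an invertible map followed by \(q\) copies of \(\widehat B\), so \(\rk\beta_0=qr_B\ge q\). Likewise \(\rk\beta_1\ge p\). By \eqref{eq:complex},
\[
\rk\partial_1\ge\max(q,\ m'r_F),\qquad\rk\partial_2\ge\max(mr_F,\ p).
\]
Therefore
\[
(n-k)^2=(\rk\partial_1+\rk\partial_2)^2\ge4\rk\partial_1\cdot\rk\partial_2\ge4r_F\max(mq,\ m'p)\ge\frac{2r_Fn}{\ell}.
\]
Together with \eqref{eq:singleton}, this gives \eqref{eq:bound}.\eop

\end{document}
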